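# Robustness and breakdown of the first order transition for Lévy searches with resetting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ independent searchers that perform discrete time Lévy flights of index $\mu$ and return with probability $r$ to their starting point, at a distance $x_0$ from a target. For one searcher on a line with stable jumps, simulations have shown that the optimal index drops discontinuously to zero at a critical distance. We prove this first order transition and show that it occurs for every $N$. It occurs both for the mean search time and for the probability of missing a mortal target, where optimal resetting eliminates the known tricritical point. It persists in every dimension for a large enough spherical target. It is not, however, a consequence of the tail of the jumps: we construct jump densities with exactly the stable tails for which the optimal index vanishes continuously at $x_0=e^{-\gamma_E}$.

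---

Random searches arise in chemical kinetics, in animal foraging and in the design of algorithms [1]. Two ways of speeding them up have received particular attention. One is to allow long jumps, as in Lévy flights [2]. The other is to send the searcher back to its starting point from time to time, which makes the mean first passage time (MFPT) of diffusion finite and gives it a minimum at an optimal resetting rate [3,4].

Kuśmierz, Majumdar, Sabhapandit and Schehr [5] combined the two mechanisms for a single searcher on a line. Their simulations showed that the Lévy index minimizing the MFPT jumps to zero at a distance $x_0^*\simeq0.58$. They also found analytically that $\mu=0$ is locally stable beyond $x_0^c=e^{-\gamma_E}=0.5614\ldots$, where $\gamma_E$ is Euler's constant. They asked whether the transition depends only on the tail of the jumps, and whether it survives with several searchers or in higher dimensions.

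Later work treated exponentially distributed flights [6], first arrivals and the choice of the jump scale [7], the usefulness of resetting for general jump laws [8], and teams of diffusive searchers [9,10]. Closest to ours is the work of Boyer, Mercado-Vásquez, Majumdar and Schehr [11]. They studied one Lévy flight without resetting, and a target that survives each step with probability $\sigma$. From a Landau expansion in $\mu$ and numerical Laplace inversion, they found a first order transition for $\sigma<0.9257$ and a continuous one above this tricritical value. They too left several searchers and higher dimensions open.

In this Letter we address the three questions of Ref. [5]. Our arguments concern global minima and use no simulations. The main new ingredient is an inequality that links the optimality of the resetting probability to the order of the transition in $\mu$.

Each of the $N$ searchers starts at $x_0>0$ and moves independently of the others according to

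$$
x_n=\begin{cases}x_0&\text{with probability } r,\\ x_{n-1}+\eta_n&\text{with probability } 1-r.\end{cases}\tag{1}
$$

The search stops at the first step $T$ at which some searcher is on the negative axis. The jumps are independent, and their density $f$ has the Fourier transform

$$
\hat f(k)=\psi(|k|^\mu),\qquad \psi(s)=\langle e^{-sW}\rangle,\qquad 0<\mu\le2,\tag{2}
$$

where $W>0$ is a random variable with finite mean. Equivalently, $\eta=W^{1/\mu}X$, with $X$ a standard symmetric stable variable independent of $W$. The stable jumps of Ref. [5] correspond to $W=1$. If $\langle W\rangle=1$ and $\mu<2$, dominated convergence shows that the ratio of $f(\eta)$ to the stable density tends to $1$ as $|\eta|\to\infty$. The two tails then have the same exponent and the same amplitude. We write $\Psi(t)=\psi(e^t)$ and

$$
p=\Psi(0),\qquad \alpha=-\Psi'(0)=\langle We^{-W}\rangle,\qquad \beta=\Psi''(0)=\langle W(W-1)e^{-W}\rangle .
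$$

Let $Q(r,n)$ be the probability that one searcher has not found the target up to step $n$. We minimize the cost

$$
C(x_0,\mu,r)=\sum_{n\ge1}\omega_n\,Q(r,n)^N,\qquad \omega_1\ge\omega_2\ge\dots\ge0,\quad\omega_1>0,\tag{3}
$$

over $0\le\mu\le2$ and $0\le r\le1$, where $\mu=0$ stands for the limit $\mu\to0^+$ of each $Q(r,n)$. For $\omega_n=1$, the MFPT is $1+C$. If $\omega_n$ is the probability that the target disappears just after step $n$, then $C$ is the probability of missing it. We denote the minimal cost by $C^*(x_0)$ and any optimal index by $\mu^*(x_0)$. The minimum over $r$ at $\mu=0$, which turns out not to depend on $x_0$, is denoted by $C_0$.

We show that there is always a finite $x_0^*\ge x_0^c$ such that $\mu^*>0$ for $x_0<x_0^*$ and $\mu^*=0$ for $x_0>x_0^*$. We call the transition *first order* if there are $\mu_1,c>0$ for which the following hold:

- $\mu^*>\mu_1$ for all $x_0$ slightly below $x_0^*$.
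- Global minima with $\mu=0$ and with $\mu>\mu_1$ coexist at $x_0^*$.
- $C^*$ has a cusp: $C^*\le C_0-c\,(x_0^*-x_0)$ just below $x_0^*$, while $C^*=C_0$ above it.

Our results are the following.

**(I)** *For stable jumps, every $N\ge1$ and all weights in (3), one has $x_0^*>x_0^c$ and the transition is first order. For the MFPT, with $P$ denoting probability,*

$$
\lim_{N\to\infty}x_0^*=x_\infty\equiv\sup\Big\{x:\inf_{0<\mu\le2}P(|X|\le x)<e^{-1}\Big\}\ \ge\ 2\,\mathrm{erf}^{-1}(e^{-1})>0.677 .\tag{4}
$$

**(II)** *The transition is first order whenever $\beta<0$. However, for any given $N$ and weights, there is a $W$ with $\langle W\rangle=1$ and $\beta>0$ for which it is continuous. For this $W$, $x_0^*=x_0^c$ and*

$$
\mu^*(x_0)\sim\frac{12\alpha}{\pi^2\beta}\,\ln\frac{x_0^c}{x_0}\qquad\text{as }x_0\uparrow x_0^c .\tag{5}
$$

**(III)** *Let the jumps be isotropic and stable in dimension $d\ge2$, with $\hat f(\mathbf k)=e^{-|\mathbf k|^\mu}$. Let the search stop when a searcher lands in a ball of radius $R$ whose surface is at distance $x_0$ from the starting point. Take $x_0^*$ and $\mu_1$ from (I). For every small $\delta>0$ and all large enough $R$, the optimal index jumps from above $\mu_1$ into $(0,\delta)$ at some point of $[x_0^*-\delta,x_0^*+\delta]$.*

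The case $N=1$, $\omega_n=1$ of (I) is the transition observed in Ref. [5]. The case $N=1$, $\omega_n=\sigma^n$ shows that the continuous transition of Ref. [11] disappears once $r$ is optimized as well. Stable jumps have $\beta=0$, so they are the marginal case of the criterion in (II), which is why (I) needs a separate argument.

*Survival probabilities.* Write $Q_n=Q(0,n)$, and let a tilde denote a generating function in $n$. Summing over the resetting times gives the renewal formula of Ref. [5],

$$
Q(r,n)=\sum_{j=0}^n r^j(1-r)^{n-j}\!\!\sum_{m_0+\dots+m_j=n-j}\!\!Q_{m_0}\cdots Q_{m_j},\qquad
\tilde Q(r,z)=\frac{\tilde Q(s)}{1-rz\tilde Q(s)},\tag{6}
$$

where $s=(1-r)z$. The coefficients in (6) are nonnegative and $Q(r,1)=r+(1-r)Q_1$. This gives a *comparison principle*: lowering every $Q_n$ with $n\ge1$ strictly lowers any finite cost with $r<1$. The choice $r=1$ is never optimal.

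A reset followed by a successful jump ends the search, so

$$
Q(r,n)\le[1-r(1-r)(1-Q_1)]^{\lfloor n/2\rfloor}.\tag{7}
$$

Suppose that every $Q_m$ is multiplied by a factor between $1-\epsilon$ and $1+\epsilon$. Then $Q(r,n)$ changes by a factor between $(1-\epsilon)^n$ and $(1+\epsilon)^n$, and for $r=0$ by a factor between $1-\epsilon$ and $1+\epsilon$. Together with (7), this allows any finite cost to be expanded term by term under such perturbations. For $0<r<1$, Eqs. (6) and (7) also allow term by term differentiation in $r$.

Let $S_k=\eta_1+\dots+\eta_k$ and $u_n=\binom{2n}{n}4^{-n}$. For any continuous symmetric jump law, the Pollaczek–Spitzer formula [12,13] states that

$$
Q_n=\sum_{k=0}^n u_{n-k}V_k,\qquad V_k=P(S_1>0,\dots,S_k>0,\ S_k\le x_0),\qquad V_0=1,\tag{8}
$$

$$
\int_0^\infty\tilde V(z)\,e^{-\lambda x_0}\,dx_0=\frac{\varphi}{\lambda},\qquad
\ln\varphi=-\frac{\lambda}{\pi}\int_0^\infty\frac{\ln[1-z\hat f(k)]}{\lambda^2+k^2}\,dk .\tag{9}
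$$

By the Sparre Andersen theorem [13], $u_n$ is the survival probability from the origin. Hence $V_k\uparrow u_k$ as $x_0\to\infty$. Conditioning on the first jump from the origin also gives

$$
u_n\le Q_n\le u_n/P(\eta>x_0).\tag{10}
$$

We shall need the numbers

$$
q_n(p)=\sum_{k=0}^n u_{n-k}u_kp^k,\qquad \tilde q(z)=[(1-z)(1-pz)]^{-1/2}.\tag{11}
$$

They are the moments $\langle\xi^n\rangle$ of an arcsine variable $\xi$ on $[p,1]$, so that $q_mq_n\le q_{m+n}$. In particular $u_{n-k}u_k\le u_n$, and also $u_k\ge1/(k+1)$. With $q_n'=\partial_pq_n$, it follows for $n\ge1$ that

$$
u_n\le q_n\le\frac{u_n}{1-p},\qquad \frac{u_n}{2}\le q_n'\le\frac{u_n}{(1-p)^2}.\tag{12}
$$

Inserting $q_mq_n\le q_{m+n}$ in (6), we also obtain, for any $p\in[0,1)$,

$$
Q_m\le q_m(p)\ \text{for all }m\quad\Longrightarrow\quad Q(r,n)\le\langle[r+(1-r)\xi]^n\rangle=q_n(p+r-pr).\tag{13}
$$

*Expansion at small $\mu$.* Put $L=\ln(x_0/x_0^c)$. Let $K$ be any constant such that $\psi(s)/[1-\psi(s)]\le K(1+1/s)$ for all $s>0$. Since $1-\psi$ is concave, $K=1/(1-p)$ is always allowed. We claim that for $\mu\le1/4$ and bounded $L$,

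$$
Q_n=q_n+q_n'\Big(\alpha L\mu+\frac{\pi^2}{24}\beta\mu^2\Big)-\frac{\zeta(3)}{3}\,a_n\mu^3+R_n,\qquad a_n=\partial_t^3\,q_n(\Psi(t))\big|_{t=0},\tag{14}
$$

$$
|a_n|\le cKe^{cK}u_n,\qquad |R_n|\le cKe^{cK}u_n\,(\mu^2L^2+\mu^4).\tag{15}
$$

Here $c$ depends only on the bound on $L$. For stable jumps, the generating functions of the coefficients in (14) were obtained in Ref. [11]. What we need in addition is the general $\psi$ and, above all, an error bound that is uniform in $n$.

Substituting $k=\lambda e^v$ in (9) and writing $\ell=\ln\lambda$, we get

$$
\ln\varphi=\int_{-\infty}^\infty\frac{g(\mu\ell+\mu v)}{\pi\cosh v}\,dv,\qquad g(t)=-\tfrac12\ln[1-z\Psi(t)].\tag{16}
$$

The weight $1/(\pi\cosh v)$ is an even probability density of variance $\pi^2/4$. We measure power series in $z$ with the submultiplicative norm $\|\sum_k y_kz^k\|=\sum_k(1+k)|y_k|$.

For $|\mathrm{Im}\,t|\le\pi/3$ we have $|\Psi(t)|\le\psi(e^{\mathrm{Re}\,t}/2)$, and therefore

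$$
\|g(t)\|\le\frac{|\Psi|}{1-|\Psi|}\le2K(1+e^{-\mathrm{Re}\,t}).
$$

By Cauchy's estimates, the first four derivatives of $g$ obey the same bound, up to a constant, for $|\mathrm{Im}\,t|\le\pi/4$. For $\mu\le1/4$, Eq. (16) thus continues $\varphi$ to a bounded analytic function on $|\lambda|\ge1$, $|\arg\lambda|\le\pi$. In this region,

$$
\|\partial_\mu^j\varphi\|\le cKe^{cK}(1+|\ell|)^j,\qquad 1\le j\le4 .
$$

With $h=e^g$, the Taylor polynomial of $\varphi$ of degree three in $\mu$ coincides with that of

$$
h(\mu\ell)+\frac{\pi^2}{8}\mu^2\,(hg'')(\mu\ell).
$$

By Jordan's lemma, we may invert (9) on a Hankel contour made of the unit circle and the two sides of the cut $(-\infty,-1]$. On this contour $e^{\lambda x_0}$ decays exponentially, so the Taylor remainder contributes at most $cKe^{cK}\mu^4$ in norm. Hankel's formula reads

$$
\frac1{2\pi i}\int e^{\lambda x_0}\lambda^{y-1}d\lambda=\frac{x_0^{-y}}{\Gamma(1-y)}=\exp\Big[-Ly-\frac{\pi^2}{12}y^2-\frac{\zeta(3)}3y^3-\dots\Big].
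$$

The inversion therefore replaces $\ell$ by $-L$, $\ell^2$ by $L^2-\pi^2/6$, and $\ell^3$ by $-L^3+\pi^2L/2-2\zeta(3)$. Using $h''=h(g''+g'^2)$, we find

$$
\tilde V=h-\mu Lh'+\frac{\pi^2}{24}\mu^2\,h\,(g''-2g'^2)-\frac{\zeta(3)}3\mu^3h'''+O(\mu^2L^2+\mu^4),
$$

where $h$, $g$ and their derivatives are evaluated at $t=0$. Direct differentiation gives

$$
h'=-\alpha\,\partial_p(1-pz)^{-1/2},\qquad h\,(g''-2g'^2)=\beta\,\partial_p(1-pz)^{-1/2}.
$$

Finally, $u_{n-k}\le(1+k)u_n$. An error of norm $\epsilon$ in $\tilde V$ therefore produces, through (8), an error of at most $\epsilon u_n$ in $Q_n$. This proves (14) and (15).

*The critical distance.* Equation (14) shows that $Q_n=q_n$ at $\mu=0$, for every $x_0$. Each $Q_n$ is continuous in $(x_0,\mu)$, including at $\mu=0$. Hence $C$ is lower semicontinuous and its minima are attained. By (7) and (10), $C$ is also continuous in $x_0$ wherever it is finite. It is nondecreasing in $x_0$, and strictly increasing when it is finite with $\mu>0$ and $r<1$, because $\partial Q_1/\partial x_0=f(x_0)>0$.

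Define $x_0^*=\sup\{x_0:C^*(x_0)<C_0\}$. If $L<0$, Eqs. (12) and (14) give $Q_n<q_n$ for all $n\ge1$ at small $\mu$. Thus $x_0^*\ge x_0^c$. In the same way, for every $x_1>x_0^c$ there is a $\mu_1>0$, independent of $N$ and of the weights, such that

$$
Q_n>q_n\qquad\text{for all } n\ge1,\quad 0<\mu\le\mu_1,\quad x_0\ge x_1 .\tag{17}
$$

To see that $x_0^*$ is finite, choose $M$ with $\sum_{k\le M}u_k>1/(1-p)$. As $x_0\to\infty$, Dini's theorem gives $V_k\to u_k$ and $Q_n\to1$, uniformly in $\mu\in[\mu_1,2]$. For large $x_0$ we thus have $Q_n>q_n$ for $1\le n<M$. For $n\ge M$, we have $Q_n\ge u_n\sum_{k\le M}V_k>q_n$. Together with (17), this excludes every $\mu>0$ at large $x_0$.

For $x_0<x_0^*$ we have $C^*<C_0$, so $\mu^*>0$. For $x_0>x_0^*$, an optimum with $\mu>0$ would give $C<C_0$ at a slightly smaller distance, contradicting the definition of $x_0^*$. Hence $\mu^*=0$ there.

We now obtain a criterion for the order of the transition:

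$$
C^*(x_0^c)<C_0\quad\Longrightarrow\quad x_0^*>x_0^c\ \text{ and the transition is first order.}\tag{18}
$$

Indeed, continuity in $x_0$ gives $x_0^*>x_0^c$ and $C^*(x_0^*)=C_0$. Fix $x_1$ between $x_0^c$ and $x_0^*$. By (17), $\mu^*>\mu_1$ throughout $[x_1,x_0^*)$. By lower semicontinuity, any limit point of the optima as $x_0\uparrow x_0^*$ is a global minimum at $x_0^*$, and by (17) it has $\mu>\mu_1$. Using this minimum as a trial strategy below $x_0^*$, and $\partial Q_1/\partial x_0>0$, gives the cusp.

If $\beta<0$, Eq. (14) at $L=0$ gives $Q_n<q_n$ for all $n\ge1$ at small $\mu$. Then (18) proves the first assertion of (II).

*Stable jumps.* Here $p=e^{-1}$ and $\beta=0$, so the cubic term of (14) decides. Its coefficients are

$$
a_n=\sum_{k=1}^nu_{n-k}\kappa_k,\qquad \kappa_k=u_k\,k\,(3k-1-k^2)\,e^{-k}.\tag{19}
$$

They change sign with $n$, which is the origin of the tricritical point of Ref. [11]. To control them, we compare them with the response to weak resetting at $\mu=0$. By (6) and (11), this response is

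$$
b_n=\partial_rQ(r,n)\big|_{r=0}=\frac{1-p^n}{1-p}-nq_n,\qquad \tilde b(z)=z\,\tilde q(z)^2-z\,\frac{d\tilde q}{dz}.\tag{20}
$$

Let $A_n=\sum_{m\le n}a_m$ and $B_n=\sum_{m\le n}b_m$. The key inequality is

$$
\Sigma_n\equiv A_n-\tfrac3{10}B_n>0\qquad\text{for all }n\ge1 .\tag{21}
$$

For $n\le9$ it follows by evaluating the finite sums (11), (19) and (20):

| $n$ | $q_n$ | $\kappa_n$ | $A_n$ | $B_n$ | $\Sigma_n$ |
|---|---|---|---|---|---|
| 1 | 0.68394 | 0.1839 | 0.184 | 0.316 | 0.089 |
| 2 | 0.51772 | 0.1015 | 0.377 | 0.648 | 0.183 |
| 3 | 0.42241 | −0.0467 | 0.450 | 0.884 | 0.185 |
| 4 | 0.36274 | −0.1002 | 0.423 | 0.987 | 0.127 |
| 5 | 0.32225 | −0.0912 | 0.346 | 0.947 | 0.062 |
| 6 | 0.29286 | −0.0637 | 0.257 | 0.768 | 0.027 |
| 7 | 0.27037 | −0.0388 | 0.175 | 0.455 | 0.038 |
| 8 | 0.25245 | −0.0216 | 0.104 | 0.017 | 0.099 |
| 9 | 0.23772 | −0.0113 | 0.045 | −0.540 | 0.207 |

For $n\ge10$, put $U_j=\sum_{i\le j}u_i=(2j+1)u_j$, so that $A_n=\sum_{k\le n}U_{n-k}\kappa_k$. The sequence $U_j$ increases, and $\kappa_k$ is positive for $k=1,2$ and negative afterwards. Therefore

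$$
A_n\ge U_{n-2}\sum_{k\ge1}\kappa_k=U_{n-2}\,\frac{p\,(4-8p-11p^2)}{8(1-p)^{7/2}}>-0.099\,U_{n-2}.
$$

At $n=10$ we have $U_8<3.34$ and $q_{10}=0.22533$, which gives $B_{10}<-1.21$. Hence $-0.099\,U_8-0.3B_{10}>0$. For $n\ge11$, we have $u_{n-2}<0.19$ and $b_n\le1/(1-p)-11u_{11}<-0.26$. The lower bound $-0.099\,U_{n-2}-0.3B_n$ therefore increases with $n$ from $n=10$ on. This proves (21).

We next transfer (21) to any resetting probability $r<1$. Until (24), $Q(r,n)$ and its derivatives are evaluated at $\mu=0$. Let $\dot Q(r,n)$ be the derivative of (6) when each $Q_m$ moves from $q_m$ in the direction $a_m$. By (6) and (20), the generating functions of $\dot Q$ and of $(1-r)\partial_rQ$ are $G(z)\tilde a(s)$ and $G(z)\tilde b(s)$, with the *same* factor

$$
G(z)=[1-rz\tilde q(s)]^{-2}.
$$

The partial sums $Y_n=\sum_{m\le n}[\dot Q(r,m)-\tfrac3{10}(1-r)\partial_rQ(r,m)]$ therefore have the generating function

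$$
\tilde Y(z)=G(z)\Big(1+\frac{rz}{1-z}\Big)\,\tilde\Sigma\big((1-r)z\big).\tag{22}
$$

All three factors have nonnegative coefficients. By (21), $Y_n>0$ and $Y_n\ge r(1-r)\Sigma_1$ for all $n\ge1$.

Now take for $r$ a value $r_0$ that minimizes the cost at $\mu=0$. Put $w_n=\omega_nQ(r_0,n)^{N-1}$, which is a nonincreasing sequence. Optimality implies

$$
\sum_{n\ge1}w_n\,\partial_rQ(r_0,n)\ge0 .\tag{23}
$$

For $r_0>0$ this is stationarity. For $r_0=0$, Eqs. (12) and (13) give $Q(r,n)\le q_n(1+cr)$ for $r\le1/2$. The difference quotients of the terms of (3) are then bounded above by a multiple of the summable sequence $\omega_nq_n^N$. Fatou's lemma gives (23), together with the convergence of its series.

Summation by parts gives

$$
\sum_{n=1}^Mw_n(Y_n-Y_{n-1})=\sum_{n=1}^{M-1}(w_n-w_{n+1})Y_n+w_MY_M ,
$$

and this has a strictly positive limit as $M\to\infty$. For $r_0>0$, it is at least $w_1r_0(1-r_0)\Sigma_1$. For $r_0=0$, the convergence of $\sum w_nq_n$ and the divergence of $\sum q_n$ force $w_n\to0$, so that some difference $w_n-w_{n+1}$ is positive. Combining this with (23), we conclude that

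$$
\sum_{n\ge1}w_n\dot Q(r_0,n)>0 .\tag{24}
$$

By (12) and (15), the correction in (14) is a uniformly small relative perturbation of the $q_n$. We may therefore expand the cost term by term:

$$
C(x_0^c,\mu,r_0)=C_0-\frac{\zeta(3)}3N\mu^3\sum_{n\ge1}w_n\dot Q(r_0,n)+o(\mu^3).
$$

By (24), this is below $C_0$ for small $\mu>0$. Criterion (18) then proves the first order transition for every $N$ and all weights.

To prove (4), take $\omega_n=1$ and note that $Q_1=[1+P(|X|\le x_0)]/2$ and $q_1=(1+e^{-1})/2$. We have

$$
q_1^N\le C_0\le q_1^{N-3}\sum_{n\ge1}q_n^3\qquad(N\ge3).
$$

If $x_0<x_\infty$, some $\mu$ has $Q_1<q_1$. Its cost at $r=0$ is at most $Q_1^{N-3}\sum_nQ_n^3$, where the sum converges by (10). This is below $C_0$ for large $N$. The Gaussian case $\mu=2$, for which $P(|X|\le x)=\mathrm{erf}(x/2)$, gives the lower bound on $x_\infty$ in (4).

If $x_0>x_\infty$, Eq. (17) excludes $0<\mu\le\mu_1$. On $[\mu_1,2]$, compactness gives $Q_1\ge q_1+\epsilon$ for some $\epsilon>0$, so that $C\ge(q_1+\epsilon)^N>C_0$ for large $N$. This completes the proof of (I).

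*The role of the tail.* A positive $\beta$ makes $\mu=0$ locally stable at $x_0^c$. To obtain a continuous transition, we must also exclude a distant minimum. We first do so for

$$
\psi(s)=(1+\tau s)^{-1/4},\qquad \tau\gg1,\tag{25}
$$

and adjust the tail amplitude afterwards. Put $\theta=\tau^{-1/4}$. Then $W$ has the density $\theta\,w^{-3/4}e^{-w/\tau}/\Gamma(1/4)$ and the mean $\tau/4$. We claim that for large $\tau$,

$$
Q_n>q_n\qquad\text{at }x_0=x_0^c,\ \text{ for all }n\ge1\text{ and }0<\mu\le2 .\tag{26}
$$

The inequality $[(1+y)^{1/4}-1]^{-1}\le4(y^{-1}+y^{-1/4})$ shows that we may take $K=8\theta$. Moreover,

$$
\beta=\frac{\tau(\tau-4)}{16(1+\tau)^{9/4}}\sim\frac{\theta}{16}.
$$

Equations (12), (14) and (15) thus give $Q_n-q_n\ge u_n\mu^2(\pi^2\beta/48-c\theta\mu)$. This proves (26) for $\mu\le\mu_2$, with some $\mu_2>0$ that does not depend on $\tau$.

For $\mu\ge\mu_2$ we use $2V_1=P\big(W\le(x_0^c/|X|)^\mu\big)$ and the standard moments [14]

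$$
\langle|X|^{-\nu}\rangle=\frac{\Gamma(1+\nu/\mu)}{\Gamma(1+\nu)\cos(\pi\nu/2)},\qquad0<\nu<1 .
$$

With $\nu=\mu/4$, monotone convergence as $\tau\to\infty$ gives

$$
\frac{2V_1}{\theta}\ \uparrow\ \frac{\langle(x_0^c/|X|)^\nu\rangle}{\Gamma(5/4)}=\frac{e^{-\gamma_E\nu}}{\Gamma(1+\nu)\cos(\pi\nu/2)}\ \ge\ e^{\pi^2\nu^2/24}.\tag{27}
$$

The last step uses $\ln\Gamma(1+\nu)+\gamma_E\nu\le\pi^2\nu^2/12$ and $-\ln\cos y\ge y^2/2$. By Dini's theorem, the convergence is uniform on $[\mu_2,2]$. Since $p<\theta$, it follows that $V_1-p/2\ge c\theta$ on this interval, for large $\tau$ and some $c>0$. Equations (8) and (11) then give

$$
Q_n-q_n\ge u_n\Big[V_1-\frac p2-\frac{p^2}{1-p}\Big]>0
$$

for large $\tau$, which proves (26).

Fix such a $\tau>4$. Let the new $W$ be distributed as in (25) with probability $\rho=(1-\epsilon)/(\tau/4-\epsilon)$, and be equal to $\epsilon$ otherwise. Then $\langle W\rangle=1$, so the jumps have exactly the stable tails.

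In the limiting case $\epsilon=0$, the walker simply pauses with probability $1-\rho$. Its survival probabilities are binomial mixtures of the previous ones. The same mixture of the $q_j(p)$ equals $q_n(1-\rho+\rho p)$, as in (13). Hence (26) still holds at $\epsilon=0$.

As $\epsilon\to0$, the constant $K$ stays bounded and $\beta$ tends to a positive limit. By (14), Eq. (26) therefore holds on some interval $(0,\mu_3]$ for all small $\epsilon>0$. On the compact set $\mu_3\le\mu\le2$, $0\le r\le1$, the cost at $x_0^c$ is lower semicontinuous in $(\epsilon,\mu,r)$, and it exceeds $C_0$ at $\epsilon=0$. In addition, $C_0$ is upper semicontinuous in $\epsilon$: by (12), a small change of $p$ is a uniformly small relative perturbation of the $q_n$. Consequently, for small $\epsilon>0$, every $\mu>0$ has $C(x_0^c,\mu,r)>C_0$ for all $r$.

It follows that $x_0^*=x_0^c$. Any limit point of the optima as $x_0\uparrow x_0^c$ is an optimum at $x_0^c$, so $\mu^*\to0$. Let $\hat\mu$ be the right-hand side of (5). Completing the square in (14) gives, uniformly in $n\ge1$,

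$$
Q_n(\mu)-Q_n(\hat\mu)=q_n'\Big[\frac{\pi^2\beta}{24}(\mu-\hat\mu)^2+O(\mu^3+\hat\mu^3)\Big].
$$

For any fixed $\delta>0$, this is positive when $|\mu-\hat\mu|\ge\delta\hat\mu$ and both indices are small. By the comparison principle, such a $\mu$ is not optimal. Hence $\mu^*/\hat\mu\to1$, which completes the proof of (II).

*Higher dimensions.* Let $C_R$ be the cost (3) for the ball, and $C_R^*$ its minimum. Consider the tangent plane at the point of the ball nearest to the start. The coordinate normal to this plane performs the one-dimensional stable process studied above. The ball lies behind the plane and increases to the whole half-space as $R\to\infty$. Therefore $C_R\ge C$.

For fixed $\mu>0$ and $0<r<1$, the bound (7) also applies to the ball and gives $C_R\downarrow C$. By Dini's theorem, this convergence is uniform on compact intervals of $x_0$.

At finite $R$, the probability of landing in the ball at any given step vanishes as $\mu\to0$. Indeed, by (14) with $W=j$, the normal displacement after $j$ jumps obeys $P(|S_j|\le y)\to e^{-j}$ for every $y>0$. So $C_R$ extends to a lower semicontinuous function on the closed parameter domain, and its minima are attained with $\mu>0$.

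We also need the fact that $C^*$ is the infimum of $C$ over $\mu>0$ and $0<r<1$. At $\mu=0$ and $0<r<1$, we may let $\mu\to0$ under the sum by (7). If an optimum has $r=0$, choose $\bar p<1$ such that $Q_m\le q_m(\bar p)$ for all $m$. This is possible by (10), because $q_m(\bar p)\ge u_m\sum_{k\le m}u_k\bar p^{\,k}$, the series $\sum u_k$ diverges, and $q_m(1)=1$. Equations (12) and (13) then give $Q(r,n)\le cu_n$ for $r\le1/2$, and we may let $r\to0$ by dominated convergence.

Take $x_1$ and $\mu_1$ from the proof of (18). Let $\delta<\min(\mu_1,x_0^*-x_1)$ and $I=[x_0^*-\delta,x_0^*+\delta]$. By (17), lower semicontinuity and compactness, there is an $\epsilon>0$ such that $C_R\ge C\ge C_0+\epsilon$ for all $r$ in each of the two cases

$$
x_0\in I,\ \ \mu\in[\delta,\mu_1];\qquad\qquad x_0=x_0^*+\delta,\ \ \mu\in[\delta,2].
$$

We also have $C_R\ge C_0$ for $x_0\in I$ and $\mu\le\mu_1$. On the other hand, the approximation just established shows that for large $R$,

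$$
C_R^*<C_0+\epsilon\ \text{ on } I,\qquad\qquad C_R^*(x_0^*-\delta)<C_0 .
$$

Thus no optimal index lies in $[\delta,\mu_1]$ anywhere on $I$. Every optimal index exceeds $\mu_1$ at the left end of $I$ and is below $\delta$ at the right end. The optimal index must therefore jump across this band, which proves (III).

To summarize, the first order transition of Ref. [5] holds for any number of searchers and any cost of the form (3), and the jump of the optimal index persists for large spherical targets in every dimension. The mechanism is Eq. (22): optimality of the resetting probability forces the cubic Landau coefficient at $x_0^c$ to be negative. The order of the transition nevertheless depends on the whole jump distribution, since laws with identical tails can give a continuous transition.

Our arguments do not compute the value $x_0^*\simeq0.58$, nor do they show that the optimum is unique below $x_0^*$. They also leave open whether the jump survives for targets that are not large compared with the jump scale, and what happens when all searchers are reset simultaneously.
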